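# Mass-Conserving Euler Flows and Trajectories for Many-Electron States

Claude

*Autonomous unpublished manuscript*

**Abstract.** Time-dependent states of atoms and molecules with two or more electrons are represented exactly by weak solutions of the classical Euler equation in three-dimensional space. The flow has one velocity field, conserves mass locally, and is driven only by the Coulomb forces and the scalar pressure $-\nabla^2\rho/4$. Its density and kinetic energy density are those of quantum mechanics. So are its momentum, angular momentum and momentum flux in every cell of an arbitrarily fine grid. The result holds for a dense class of states that contains all eigenstates, and eigenstates give steady flows. It removes the variable mass and the many-body hypotheses from Finley's formulation of quantum fluid mechanics. The main step shows that electron repulsion makes the quantum Reynolds stress positive definite almost everywhere, so that convex integration applies. Continuous trajectories obeying the Born rule follow. Two limits are proved: no such flow exists for the s states of hydrogen, and no such steady flow of the helium ground state has a Hölder exponent above $1/3$.

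## 1 Introduction

For a state of $n\ge2$ electrons with one-body density $\rho$, we construct a velocity field $w$ on physical space such that, in atomic units,

$$
\partial_t\rho+\operatorname{div}(\rho w)=0, \tag{1}
$$

$$
\partial_t(\rho w)+\operatorname{div}(\rho w\otimes w)+\nabla P=-\rho\nabla V+\rho\mathcal E,\qquad P=-\tfrac14\nabla^2\rho, \tag{2}
$$

$$
\rho|w|^2=k. \tag{3}
$$

Here $V$ is the nuclear potential, $\mathcal E$ is the Coulomb force computed from the pair density, and $k/2$ is the quantum kinetic energy density. Equations (1) and (2) hold in the sense of distributions. They contain no pressure tensor, mass source or auxiliary force.

The pressure $P$, the force $\mathcal E$ and the aim of describing all kinetic energy as motion are those of Finley [1]. For one body, he obtains Euler equations with two velocity components, at the price of local creation and annihilation of mass. For many bodies, his derivations require stationary states and additional conditions on the phase. He identifies a balance law with the forces of Eq. (2) as the desired three-dimensional equation [1, Sec. 11.1], but a nonlinear integral obstructs its derivation. He proceeds by approximation, by hypotheses, or by assuming that suitable cross flows exist. We obtain Eqs. (1)–(3) without these assumptions, using a different velocity field.

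Section 2 defines the variables, and Sec. 3 gives their balance laws and regularity. Section 4 proves that the Reynolds stress is positive definite. Section 5 converts such a stress into motion. The main result, Theorem 3, is in Sec. 6, with a version in configuration space and the trajectories. Section 7 shows that neither the condition $n\ge2$ nor the use of weak solutions can be dropped.

Quantum fluid equations go back to Madelung [2]. His velocity, also used by Bohm [3], carries only part of the kinetic energy. Exact one-body and many-body momentum balances are well known [4–7], and they contain a pressure tensor. Deotto and Ghirardi [8] studied the freedom to add a solenoidal current without changing the density. We use this freedom to absorb that tensor, leaving only $P$.

Convex integration for the Euler equation is due to De Lellis and Székelyhidi [9]. It was extended to steady flows by Choffrut and Székelyhidi [10], to general positive definite Reynolds stresses in compressible flow by Chen, Vasseur and Yu [11], and to steady compressible flow by Huang [12]. Section 5 is a variant of these constructions, and no novelty is claimed for its method. The closest application to quantum fluids is by Donatelli, Feireisl and Marcati [13]. They construct many weak solutions of equations that retain the quantum stress, with a density that is not required to come from a Schrödinger solution.

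The new ingredient is that the unmodified data of an interacting Coulomb state satisfy the strict inequality these constructions need. Its nearest predecessor is Friesecke's theorem that the one-body density matrix of a Coulomb ground state has infinite rank [14], where the Coulomb interaction also excludes a finite linear structure. Infinite rank does not by itself give the pointwise statement required here.

## 2 Notation and Correspondence Variables

This section fixes the class of states and the fields attached to them.

Write $X=(x_1,\dots,x_n)=(x,y)$, with $x=x_1\in\mathbb R^3$. For finitely many nuclei with positions $z_\nu$ and charges $Z_\nu>0$, let

$$
H=-\tfrac12\nabla_X^2+U,\qquad U=\sum_iV(x_i)+\sum_{i<l}\frac1{|x_i-x_l|},\qquad V(x)=-\sum_\nu\frac{Z_\nu}{|x-z_\nu|}.
$$

The operator $H$ is self-adjoint on the Sobolev space $W^{2,2}$ and is bounded below. Let $\Sigma\subset\mathbb R^{3n}$ be the set where two electrons, or an electron and a nucleus, coincide. It is a finite union of affine subspaces of codimension three, so its complement is connected.

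Wavefunctions take values in the spin space $\mathbb C^{2^n}$, and products such as $\Psi^*\Psi$ include the spin sum. They are normalized and antisymmetric, so electron 1 represents every electron.

**Definition 1 (Admissible states).** A solution $\Psi(t)=e^{-itH}\Psi(0)$ is *admissible* if $\Psi(0)=e^{-\delta H}\Psi'$ for some $\delta>0$ and $\Psi'\in L^2$.

All states with bounded energy spectrum are admissible. These include eigenstates, their finite superpositions, and wave packets with continuum components. Letting $\delta\to0$ shows that every finite-energy solution is a limit of admissible ones in the energy norm, uniformly in time.

**Definition 2 (Fluid variables).** On configuration space, put

$$
\varrho=\Psi^*\Psi,\qquad J=\operatorname{Im}\Psi^*\nabla_X\Psi,\qquad \mathcal T=\operatorname{Re}\nabla_X\Psi^*\otimes\nabla_X\Psi,\qquad \Pi=-\tfrac14\nabla_X^2\varrho .
$$

With $\langle f,g\rangle=\int f^*g\,dy$, the reduced variables on physical space are

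$$
\rho=\langle\Psi,\Psi\rangle,\qquad j=\operatorname{Im}\langle\Psi,\nabla_x\Psi\rangle,\qquad \tau_{ab}=\operatorname{Re}\langle\partial_a\Psi,\partial_b\Psi\rangle,\qquad k=\operatorname{tr}\tau,
$$

$$
P=-\tfrac14\nabla^2\rho,\qquad \rho\mathcal E=\sum_{i=2}^n\int\varrho\,\frac{x-x_i}{|x-x_i|^3}\,dy,
$$

where $\partial_1,\partial_2,\partial_3$ act on $x$. Where $\rho>0$, the *Reynolds stress* is

$$
R=\tau-\frac{j\otimes j}{\rho}.
$$

The integral of $k/2$ is the expectation value of the kinetic energy per electron. For one spinless body, $R=\rho\,u\otimes u$, where $u=-\nabla\rho/2\rho$ is the second velocity of [1]. The variable-mass term of [1] is the last term of $\operatorname{div}R=\rho(u\cdot\nabla)u+u\operatorname{div}(\rho u)$.

## 3 Wavefunction Identities and Regularity

Two lemmas are needed. The first is standard [4–7], and we give a derivation that allows for the Coulomb singularities.

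**Lemma 1 (Balance laws).** *An admissible state satisfies, in the sense of distributions,*

$$
\partial_t\varrho+\operatorname{div}J=0,\qquad \partial_tJ+\operatorname{div}\mathcal T+\nabla\Pi=-\varrho\nabla U, \tag{4}
$$

$$
\partial_t\rho+\operatorname{div}j=0,\qquad \partial_tj+\operatorname{div}\tau+\nabla P=-\rho\nabla V+\rho\mathcal E. \tag{5}
$$

***Proof.*** The map $t\mapsto\Psi(t)$ is smooth into $W^{2,2}$. Let $\varphi$ and $Y$ be a smooth real function and vector field on $\mathbb R^{3n}$, bounded with all their derivatives. With $(\cdot,\cdot)$ the full $L^2$ product,

$$
\frac d{dt}\int\varphi\varrho=-2\operatorname{Im}(H\Psi,\varphi\Psi)=\int J\cdot\nabla\varphi .
$$

The operator $K=Y\cdot\nabla+\frac12\operatorname{div}Y$ is skew-symmetric, and $\int Y\cdot J=\operatorname{Im}(\Psi,K\Psi)$. Hence

$$
\begin{aligned}
\frac d{dt}\int Y\cdot J&=2\operatorname{Re}(H\Psi,K\Psi)=\operatorname{Re}(\nabla\Psi,\nabla K\Psi)+\int U\operatorname{div}(\varrho Y)\\
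&=\int\Big(\mathcal T:\nabla Y+\tfrac14\nabla\varrho\cdot\nabla\operatorname{div}Y-\varrho\,Y\cdot\nabla U\Big).
\end{aligned}
$$

Hardy's inequality makes $\varrho|\nabla U|$ integrable and justifies the last integration by parts. These identities give Eqs. (4). Taking $\varphi=\varphi(x)$ and $Y=(Y_1(x),0,\dots,0)$ gives Eqs. (5). ∎

The next proof combines the cusp factorization of [15] with the device of adding variables to obtain an elliptic equation [16].

**Lemma 2 (Regularity).** *Let $\Psi$ be admissible. Put $g(r)=r-\sqrt{1+r^2}$ and*

$$
G=-\sum_{i,\nu}Z_\nu\, g(|x_i-z_\nu|)+\tfrac12\sum_{i<l}g(|x_i-x_l|).
$$

1. *$\Psi$ is real analytic in $(X,t)$ for $X\notin\Sigma$, and it vanishes on no nonempty open set.*
2. *$e^{-G}\Psi$ is continuously differentiable on $\mathbb R^{3n}\times\mathbb R$.*
3. *Each $(x_0,t_0)$ has a neighborhood on which $|\Psi|+|\nabla_X\Psi|\le M(y)$ off $\Sigma$, with $M\in L^2(dy)$.*
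4. *$\rho$ is continuous. The fields $j$ and $\tau$ are locally bounded, and they are continuous away from the nuclei.*

***Proof.*** Choose $c$ with $H+c\ge0$. For real $s,t$ and $t'<\delta$, define

$$
\Phi(X,s,t,t')=\cosh\!\big(s\sqrt{2(H+c)}\big)\,e^{-i(t+it')H}\Psi(0).
$$

By the spectral theorem, $\Phi$ is a smooth function of $(s,t,t')$ with values in $W^{2,2}$. It satisfies $\partial_s^2\Phi=2(H+c)\Phi$ and $(\partial_t^2+\partial_{t'}^2)\Phi=0$. With $\Delta$ the Laplacian in all $3n+3$ variables, it follows that

$$
\Delta\Phi=2(U+c)\Phi .
$$

Solutions of elliptic equations with analytic coefficients are analytic [17, Sec. 7.5], and $\Psi$ is the restriction of $\Phi$ to $s=t'=0$. Part 1 follows, because the complement of $\Sigma$ is connected and $\Psi\neq0$.

The functions $G$, $\nabla G$ and $\Delta G-2U$ are bounded. Thus $\Theta=e^{-G}\Phi$ is a weak solution of an equation with bounded coefficients:

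$$
\Delta\Theta+2\nabla G\cdot\nabla\Theta+\big(|\nabla G|^2+\Delta G-2U-2c\big)\Theta=0 .
$$

The interior estimates [18, Theorem 8.17 and Corollary 8.36] give $\Theta\in C^1$ and

$$
\sup_{B(p,\delta/4)}\big(|\Theta|+|\nabla\Theta|\big)\le C\|\Phi\|_{L^2(B(p,\delta/2))}
$$

for all centers $p$ with $t'=0$, with $C$ independent of $p$. This proves part 2.

For part 3, take $p=(x_0,y,0,t_0,0)$ and let $M(y)$ be a suitable multiple of the right side. It is square integrable by Fubini's theorem. Part 4 follows by dominated convergence, since $(x_0,y)\notin\Sigma$ for almost every $y$ when $x_0$ is not a nucleus. ∎

## 4 Positivity of the Reynolds Stress

For one spinless body, $R$ has rank at most one. This section shows that electron repulsion forces rank three.

**Theorem 1 (Strict positivity).** *Let $n\ge2$ and let $\Psi$ be admissible. There is an open set $D\subset\mathbb R^3\times\mathbb R$, with complement of measure zero, on which $\rho,j,\tau$ are continuous, $\rho>0$, and $R$ is positive definite. For an eigenstate, $D$ is independent of time.*

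***Proof.*** Put $f_0=i\Psi$ and $f_a=\partial_a\Psi$ for $a=1,2,3$. The Gram matrix of these four functions of $y$, in the real inner product $\operatorname{Re}\langle\cdot,\cdot\rangle$, is

$$
\begin{pmatrix}\rho&j^{\mathsf T}\\ j&\tau\end{pmatrix}.
$$

It is positive definite exactly when $\rho>0$ and $R>0$. Let $D$ be the set of $(x,t)$, with $x$ not a nucleus, where this holds. By Lemma 2, $D$ is open, and it is independent of time for an eigenstate. It remains to show that $f_0,\dots,f_3$ are linearly independent over $\mathbb R$ for almost every $(x,t)$.

**1) An analytic alternative.** A *probe* is a pair $(y,\lambda)$, where $\lambda:\mathbb C^{2^n}\to\mathbb R$ is real linear. At points with $(x,y)\notin\Sigma$, it defines the row vector

$$
(\lambda f_0,\lambda f_1,\lambda f_2,\lambda f_3)(x,y,t)\in\mathbb R^4,
$$

which is analytic in $(x,t)$. Let $\kappa$ be the largest rank attained by a family of such rows at any one point $(x,t)$.

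Suppose $\kappa=4$. Then four probes give a determinant that is analytic and not identically zero on $(\mathbb R^3\setminus F)\times\mathbb R$, where $F$ is a finite set. This domain is connected, so the determinant is nonzero almost everywhere. Where it is nonzero, the $f_a$ are independent: a linear relation in $L^2(dy)$ would hold at the four probes by continuity. This proves the theorem when $\kappa=4$.

Suppose from now on that $\kappa\le3$. Choose $\kappa$ probes whose rows have a nonvanishing $\kappa\times\kappa$ minor on $O\times I$, where $O$ is a ball containing no nucleus and $I$ is an interval. Cramer's rule gives a nowhere vanishing analytic map $(c,\xi):O\times I\to\mathbb R\times\mathbb R^3$ that annihilates these rows. By maximality of $\kappa$, it annihilates the row of every other probe. Therefore

$$
\xi(x,t)\cdot\nabla_x\Psi+ic(x,t)\Psi=0\qquad\text{for }(x,t)\in O\times I,\quad (x,y)\notin\Sigma. \tag{6}
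$$

If $\xi$ vanished identically, $\Psi$ would vanish on an open set. So we can choose $(x_0,t_0)$ with $\xi(x_0,t_0)\ne0$.

**2) Analyticity at a collision.** Let $F_s(x,t)$ be the flow of the vector field $\xi(\cdot,t)$, with $t$ a parameter. Fix a small $s>0$ such that $F_s(x_0,t_0)\ne x_0$ and the arc leading to this point stays in $O$. Near $(x_0,t_0)$, both $F_s$ and

$$
\theta(x,t)=\int_0^s c(F_\sigma(x,t),t)\,d\sigma
$$

are analytic.

Write $y=(x_2,y')$, where $y'$ is absent if $n=2$. Choose $y_0'$ to consist of distinct points that lie outside $\overline O$ and are not nuclei. Let $\mathcal N$ be a small ball about the collision point $(x,x_2,y',t)=(x_0,x_0,y_0',t_0)$.

At a point of $\mathcal N$ for which $x_2$ is not on the arc $\{F_\sigma(x,t):0\le\sigma\le s\}$, integration of Eq. (6) gives

$$
\Psi(x,x_2,y',t)=e^{i\theta(x,t)}\,\Psi\big(F_s(x,t),x_2,y',t\big). \tag{7}
$$

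Such points are dense and $\Psi$ is continuous, so Eq. (7) holds on all of $\mathcal N$. If $\mathcal N$ is small, $F_s(x,t)$ stays away from $x_2$, and the argument on the right stays away from $\Sigma$. Hence $\Psi$ is analytic on all of $\mathcal N$, including the points where $x=x_2$.

**3) The contradiction.** On $\mathcal N\setminus\{x=x_2\}$, the Schrödinger equation reads

$$
\frac{\Psi}{|x-x_2|}=\Gamma,\qquad \Gamma=i\partial_t\Psi+\tfrac12\nabla_X^2\Psi-\Big(U-\frac1{|x-x_2|}\Big)\Psi .
$$

By step 2, $\Gamma$ is analytic on $\mathcal N$. Restrict to a line $x_2=x+\sigma\omega$ with $|\omega|=1$, where $(x,y',t)$ is near $(x_0,y_0',t_0)$. For $\sigma>0$ we have $\Psi=\sigma\Gamma$, and by analyticity this identity continues to $\sigma<0$. There the equation also gives $\Psi=-\sigma\Gamma$. Thus $\Psi$ vanishes on each such segment, and hence on an open set. This contradicts Lemma 2. ∎

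The proof does not require $\Psi$ to be nonzero at collisions. It therefore covers fully spin-polarized states.

## 5 Conversion of Reynolds Stress into Motion

This section replaces a positive definite stress by oscillations of a single velocity field, following the method of [9–12]. We give the full proof because the pressure, the kinetic energy density and the cell averages must all be kept fixed, in both the steady and the unsteady case. The space dimension is any $d\ge3$.

**Lemma 3 (Localized waves).** *Let $e,\eta\in\mathbb R^d$ be orthonormal, let $b$ be orthogonal to both, and let $\zeta(x,t)$ be smooth with bounded derivatives. For each $N\ge1$ there are a smooth vector field $a_N$ and a smooth symmetric traceless tensor field $B_N$, supported in $\operatorname{supp}\zeta$, such that*

$$
\operatorname{div}a_N=0,\qquad \partial_ta_N+\operatorname{div}B_N=0, \tag{8}
$$

$$
(a_N,B_N)=\zeta\cos(N\eta\cdot x)\,(e,\;e\otimes b+b\otimes e)+O(1/N) \tag{9}
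$$

*uniformly. Each component is a sum of third spatial derivatives of smooth functions supported in $\operatorname{supp}\zeta$. If $\zeta$ is independent of time, so are $a_N$ and $B_N$.*

***Proof.*** Define the following vector polynomials in $\xi\in\mathbb R^d$:

$$
p=(\eta\cdot\xi)e-(e\cdot\xi)\eta,\qquad p'=(\eta\cdot\xi)b-(b\cdot\xi)\eta,\qquad q=(p\cdot p)p'-(p\cdot p')p .
$$

They satisfy $p\cdot\xi=q\cdot\xi=p\cdot q=0$, with $p(\eta)=e$ and $q(\eta)=b$. Put

$$
A=(\eta\cdot\xi)|\xi|^2p,\qquad S=p\otimes q+q\otimes p,\qquad C=(\eta\cdot\xi)(p\otimes\xi+\xi\otimes p).
$$

These are homogeneous of degrees 4, 4 and 3. The matrices $S$ and $C$ are symmetric and traceless, and

$$
A\cdot\xi=0,\qquad S\xi=0,\qquad C\xi=A .
$$

With $\varphi=N^{-4}\zeta\cos(N\eta\cdot x)$, take

$$
a_N=A(\nabla)\varphi,\qquad B_N=S(\nabla)\varphi-C(\nabla)\partial_t\varphi .
$$

The three identities give Eqs. (8). The terms in which four derivatives fall on the cosine give the main term of Eq. (9), and all other terms are $O(1/N)$. ∎

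**Theorem 2 (Single velocity representation).** *Let $\rho$, $j$ and the symmetric tensor $\tau$ be locally integrable on $\mathbb R^d\times\mathbb R$. Suppose that on an open set $D$ of full measure they are continuous, $\rho>0$, and $\tau-j\otimes j/\rho>0$. Put $k=\operatorname{tr}\tau$ and fix $\ell>0$. There is a measurable field $w$ with $\rho|w|^2=k$ almost everywhere and*

$$
\operatorname{div}(\rho w-j)=0,\qquad \partial_t(\rho w-j)+\operatorname{div}(\rho w\otimes w-\tau)=0 \tag{10}
$$

*on $\mathbb R^d\times\mathbb R$. For each cell $\mathcal C$ of the lattice $\ell\mathbb Z^d$ and almost every $t$,*

$$
\int_{\mathcal C}(\rho w-j)=0,\qquad \int_{\mathcal C}x\otimes(\rho w-j)=0,\qquad \int_{\mathcal C}(\rho w\otimes w-\tau)=0. \tag{11}
$$

*If the data and $D$ are independent of time, $w$ can be chosen independent of time.*

***Proof.*** First work in a closed cube $Q\subset D$. Call a continuous pair $(m,\sigma)$ on $Q$ *strict* if $\sigma$ is symmetric, $\operatorname{tr}\sigma=k$, and

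$$
R[m,\sigma]=\sigma-\frac{m\otimes m}\rho>0 .
$$

A strict pair has $|m|^2\le\rho k$, and $(j,\tau)$ is strict. We use the inner product $(a,a')_\rho=\int_Qa\cdot a'/\rho$ and its norm $\|\cdot\|_\rho$.

**1) A permitted segment.** Consider a strict pair at one point. Let $\lambda$ be the largest eigenvalue of $R=R[m,\sigma]$, with unit eigenvector $e$, so that $\operatorname{tr}R/d\le\lambda\le k$. Put

$$
v=m/\rho,\qquad b=v-(v\cdot e)e,\qquad s=\tfrac18\lambda\sqrt{\rho/k}.
$$

Since $d\ge3$, there is a unit vector $\eta$ orthogonal to $e$ and $b$. For $|\theta|\le s$,

$$
R\big[m+\theta e,\;\sigma+\theta(e\otimes b+b\otimes e)\big]=R-\Big(2\theta\,v\cdot e+\frac{\theta^2}\rho\Big)e\otimes e\ \ge\ \tfrac12R. \tag{12}
$$

The inequality holds because $|2\theta\,v\cdot e|\le\lambda/4$ and $\theta^2/\rho\le\lambda/64$.

**2) One perturbation.** By compactness, $R\ge\mu I$ on $Q$ for some $\mu>0$. Divide $Q$ into small equal cubes and freeze $e,b,\eta,s$ at their centers. The increments in Eq. (12) are bounded independently of the subdivision. By uniform continuity, if the subdivision is fine enough, the left side of Eq. (12) is at least $\mu I/4$ throughout each small cube for all $|\theta|\le s$.

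In the interior of each small cube choose a smooth, compactly supported cutoff $0\le\zeta\le1$, with $\int\zeta^2$ at least half the volume of that cube. Multiply the waves of Lemma 3 by $s$, and let $(a,B)$ be their sum over the small cubes. By Eq. (9), the pair $(m+a,\sigma+B)$ is strict for large $N$. As $N\to\infty$, the field $a$ tends weakly to zero, and

$$
\|a\|_\rho^2\longrightarrow\tfrac12\sum s^2\int\frac{\zeta^2}\rho .
$$

At each center, $s^2/\rho\ge(\operatorname{tr}R)^2/(64d^2k)$. Comparison with Riemann sums shows that, for a fine subdivision and all large $N$,

$$
\|a\|_\rho^2\ge\frac1{512\,d^2}\int_Q\frac{(\operatorname{tr}R)^2}{k}. \tag{13}
$$

**3) Iteration.** Starting from $(m_0,\sigma_0)=(j,\tau)$, define strict pairs

$$
(m_{l+1},\sigma_{l+1})=(m_l+a_l,\;\sigma_l+B_l)
$$

by step 2. At each stage take $N$ so large that $|(m_i,a_l)_\rho|\le2^{-l}$ for all $i\le l$. Then

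$$
\|m_l\|_\rho^2+\|a_l\|_\rho^2-2^{1-l}\le\|m_{l+1}\|_\rho^2\le\int_Qk,
$$

so $\sum_l\|a_l\|_\rho^2<\infty$. For $i'>i$,

$$
\|m_{i'}-m_i\|_\rho^2=\sum_{l=i}^{i'-1}\Big(\|a_l\|_\rho^2+2(m_l-m_i,a_l)_\rho\Big)\le\sum_{l\ge i}\big(\|a_l\|_\rho^2+2^{2-l}\big).
$$

Thus $m_l$ converges in $L^2(Q)$ to a limit, which we call $\rho w$.

By Eq. (13), the traces of the positive matrices $R[m_l,\sigma_l]$ tend to zero in $L^2(Q)$. Hence $\sigma_l\to\rho w\otimes w$ in $L^1(Q)$, and taking traces gives $\rho|w|^2=k$.

Each $(a_l,B_l)$, extended by zero, satisfies Eqs. (8) on all of space-time. Its spatial moments of orders zero and one vanish at every time, by Lemma 3. These properties pass to the limit. The pair $(\rho w-j,\ \rho w\otimes w-\tau)$, extended by zero outside $Q$, therefore satisfies Eqs. (10) and has vanishing moments of these orders for almost every $t$.

**4) Assembly.** Write $D$ as a countable union of closed cubes with disjoint interiors, obtained by dyadic subdivision of the lattice $\ell\mathbb Z^{d+1}$. Apply steps 1–3 in each cube. We have $|\rho w-j|\le2\sqrt{\rho k}$ and $|\rho w\otimes w-\tau|\le2k$, and both bounds are locally integrable on all of space-time. The sum over cubes therefore converges in $L^1_{\rm loc}$, which gives Eqs. (10) and (11).

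For time-independent data, use spatial cubes and time-independent cutoffs throughout. ∎

## 6 Euler Equations and Trajectories for Many-Body States

This section combines the preceding results.

### 6.1 Flows in physical space

**Theorem 3 (Exact Euler flow).** *Let $\Psi$ be an admissible state of $n\ge2$ electrons, and let $\ell>0$. There is a velocity field $w$ on $\mathbb R^3\times\mathbb R$ with the following properties.*

1. *The continuity equation (1) and the Euler equation (2) hold in the sense of distributions on all of $\mathbb R^3\times\mathbb R$, including the nuclei.*
2. *The kinetic energy identity (3) holds almost everywhere.*
3. *In each cell of the lattice $\ell\mathbb Z^3$ and for almost every $t$, the integrals of $\rho w$, $x\times\rho w$ and $\rho w\otimes w$ equal those of $j$, $x\times j$ and $\tau$.*
4. *If $\Psi$ is an eigenstate, $w$ is steady.*

***Proof.*** Theorem 1 supplies the hypotheses of Theorem 2 with $d=3$. Adding Eqs. (10) to Eqs. (5) gives Eqs. (1) and (2). Parts 2–4 are the remaining conclusions of Theorem 2. ∎

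**Discussion.** The agreement of the currents in part 3 cannot be made pointwise. By Theorem 1, $|j|^2/\rho<k$ almost everywhere, so no velocity field carries both $j$ and $k$. As $\ell\to0$, however, $\rho w$ converges to $j$ in the sense of distributions. The reduced Madelung velocity $j/\rho$ is thus the coarse-grained velocity of these flows. Since none of the fields $\rho w$ equals $j$, infinitely many of them are distinct.

The flow also satisfies an energy equation of the Bernoulli form used in [1]. With $h_1=-\frac12\nabla_x^2+V(x)$, define

$$
E\rho=\operatorname{Re}\langle\Psi,i\partial_t\Psi\rangle,\qquad W\rho=\operatorname{Re}\langle\Psi,(H-h_1)\Psi\rangle .
$$

Here $W$ is the conditional energy of the other electrons, including their repulsion from electron 1. Since $\operatorname{Re}\langle\Psi,h_1\Psi\rangle=\frac12k+P+V\rho$, Eq. (3) gives

$$
E\rho=\tfrac12\rho|w|^2+P+(V+W)\rho .
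$$

For an eigenstate, $E$ is the eigenvalue.

### 6.2 Flows in configuration space

The full distribution $\varrho=|\Psi|^2$ can also be carried by an Euler flow, at an arbitrarily small cost in kinetic energy. This version includes $n=1$.

**Theorem 4 (Euler flow in configuration space).** *Let $\Psi$ be admissible, with $n\ge1$, and let $\varepsilon>0$. Put $p=\Pi-\varepsilon\varrho$. There is a velocity field $w$ on $\mathbb R^{3n}\times\mathbb R$ such that*

$$
\partial_t\varrho+\operatorname{div}(\varrho w)=0,\qquad \partial_t(\varrho w)+\operatorname{div}(\varrho w\otimes w)+\nabla p=-\varrho\nabla U,
$$

$$
\varrho|w|^2=|\nabla_X\Psi|^2+3n\varepsilon\varrho .
$$

*For an eigenstate of energy $E$, the flow is steady and satisfies, almost everywhere,*

$$
\tfrac12|w|^2+\frac p\varrho+U=E+\Big(\frac{3n}2-1\Big)\varepsilon .
$$

***Proof.*** Equations (4) are unchanged if $(\mathcal T,\Pi)$ is replaced by $(\mathcal T+\varepsilon\varrho I,\;p)$. By Lemma 2, the set where $X\notin\Sigma$ and $\varrho>0$ is open and has full measure. On it the data are continuous, and the Cauchy–Schwarz inequality gives

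$$
\mathcal T+\varepsilon\varrho I-\frac{J\otimes J}\varrho\ge\varepsilon\varrho I>0 .
$$

Apply Theorem 2 with $d=3n$. The last statement follows from $E\varrho=\frac12|\nabla_X\Psi|^2+\Pi+U\varrho$. ∎

### 6.3 Trajectories

We use the superposition principle [19, Theorem 8.2.1]. Suppose a weakly continuous family of probability measures $\mu_t$, $0\le t\le T$, solves the continuity equation with a Borel velocity $w$, and $\int_0^T\!\int|w|^2d\mu_t\,dt<\infty$. Then there is a probability measure on absolutely continuous integral curves of $w$ whose position at each time $t$ has law $\mu_t$.

**Corollary 1 (Trajectories with the quantum kinetic energy).** *Let $w$ be a flow of Theorem 3, and let $T>0$. There is an ensemble of absolutely continuous curves $\gamma:[0,T]\to\mathbb R^3$, with $\dot\gamma=w(\gamma,t)$ for almost every $t$, such that $\gamma(t)$ has density $\rho(\cdot,t)$ for every $t$. For almost every $t$, the ensemble mean of $\frac12|\dot\gamma|^2$ is the quantum kinetic energy per electron.*

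***Proof.*** Take $\mu_t=\rho\,dx$ and a Borel representative of $w$. The family is weakly continuous because $\Psi(t)$ is continuous in $L^2$. By Eq. (3), $\int\rho|w|^2dx=\|\nabla_x\Psi(t)\|^2$ for almost every $t$, and this is bounded. The superposition principle applies, and the same identity gives the mean kinetic energy. ∎

These curves have no jumps. Newton's second law is asserted for the fluid, in the form (2), and not for each curve separately.

## 7 Limits of the Formulation

This section shows that two features of Theorem 3 are necessary.

### 7.1 One-electron states

It is argued in [1] that a steady radial flow for an s state must have variable mass. The next theorem assumes neither steadiness nor a radial direction.

**Theorem 5 (No exact flow for s states).** *Let $\Psi$ be an s eigenstate of a one-electron atom. No velocity field with $\int_{-T}^T\!\int\rho|w|^2<\infty$ for all $T$ satisfies Eqs. (1) and (2).*

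***Proof.*** Put the nucleus at the origin, with $r=|x|$ and $\omega=x/r$. Here $j=0$, $\mathcal E=0$ and $\tau=k\,\omega\otimes\omega$, where $k$ is bounded and integrable. If such a $w$ exists, subtracting Eqs. (5) gives

$$
\operatorname{div}(\rho w)=0,\qquad \partial_t(\rho w)+\operatorname{div}(\rho w\otimes w-\tau)=0 .
$$

Test the second equation with $\beta(t)\nabla\varphi(x)$, where $\beta\ge0$ is a nonzero test function. The time-derivative term vanishes by the first equation. With $D^2\varphi$ the Hessian,

$$
\iint\beta\,\rho\, w\cdot(D^2\varphi)w=\iint\beta\,k\;\omega\cdot(D^2\varphi)\omega. \tag{14}
$$

By a cutoff at infinity, Eq. (14) extends to smooth $\varphi$ with $|D^i\varphi|\le C(1+r)^{2-i}$ for $i=0,1,2$. The choice $\varphi=r^2/2$ shows that $\rho w$ is not zero.

Next take $\varphi=\sqrt{r^2+\epsilon^2}$, for which

$$
D^2\varphi=\frac{I-\omega\otimes\omega}{\varphi}+\frac{\epsilon^2}{\varphi^3}\,\omega\otimes\omega .
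$$

Since $\epsilon^2/\varphi^3\le1/r$, the right side of Eq. (14) tends to zero with $\epsilon$, by dominated convergence. Fatou's lemma gives

$$
\iint\frac{\beta\rho}{r}\,|w-(w\cdot\omega)\omega|^2=0 .
$$

Thus $\rho w$ is radial. The equation $\operatorname{div}(\rho w)=0$ now says that $r^2\rho\,w\cdot\omega$ is independent of $r$. But $\rho w$ is integrable over $\mathbb R^3\times[-T,T]$ by the Cauchy–Schwarz inequality. This forces $\rho w=0$, a contradiction. ∎

Hence Theorem 3 fails for $n=1$, and $\varepsilon$ cannot in general be set to zero in Theorem 4.

### 7.2 Smooth steady flows

**Theorem 6 (Roughness is necessary).** *Let $\Psi$ be an eigenstate of an atom with nuclear charge $Z$ at the origin. Suppose that $\Psi$ is invariant under simultaneous rotation of all electron positions, and that $\rho(0)>0$. No steady solution $w$ of Eqs. (1)–(3) is locally Hölder continuous with exponent $\alpha>1/3$ on a punctured neighborhood of the nucleus.*

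The hypotheses hold for the helium ground state, whose spatial wavefunction is strictly positive and rotation invariant.

***Proof.*** By symmetry, $\rho$, $k$ and $\tau_r=\omega\cdot\tau\omega$ depend only on $r$, and

$$
\tau=\tau_r\,\omega\otimes\omega+\tfrac12(k-\tau_r)(I-\omega\otimes\omega).
$$

The density of a Coulomb eigenfunction is real analytic away from the nuclei [20]. Also, $\rho\mathcal E$ is locally bounded, by Hardy's inequality in each $x_i$ and part 3 of Lemma 2. Thus the force density has the form

$$
-\nabla P-\rho\nabla V+\rho\mathcal E=f(r)\,\omega,
$$

with $f$ locally bounded for $r>0$. Equation (5) becomes

$$
\tau_r'+\frac{3\tau_r-k}{r}=f. \tag{15}
$$

**1) The nuclear cusp.** By part 2 of Lemma 2, for almost every $y$,

$$
\nabla_x\Psi(r\omega,y)\longrightarrow A(y)-Z\omega\,\Psi(0,y)\qquad\text{as }r\to0,
$$

where $A$ is independent of $\omega$. Average $3|\omega\cdot\nabla_x\Psi|^2-|\nabla_x\Psi|^2$ over $\omega$ and integrate over $y$. In the limit, the terms quadratic in $A$ cancel, and the cross terms are odd in $\omega$. Dominated convergence gives

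$$
\lim_{r\to0}(3\tau_r-k)=2Z^2\rho(0)>0. \tag{16}
$$

Since $\tau_r\le k$, both $k$ and $\rho$ are positive for small $r$. We work in this range.

**2) The mechanical energy balance.** Suppose $w$ is locally $C^\alpha$ with $1/3<\alpha\le1$. Put $m=\rho w$ and $q=\frac12|w|^2=k/2\rho$. We use the commutator argument of Constantin, E and Titi [21]. With a subscript $\epsilon$ denoting mollification, we have locally

$$
(w\otimes m)_\epsilon=w_\epsilon\otimes m_\epsilon+O(\epsilon^{2\alpha}),\qquad \nabla w_\epsilon=O(\epsilon^{\alpha-1}).
$$

Test the mollified Eq. (2) with $\varphi w_\epsilon$, where $\varphi$ is a test function, and use $\operatorname{div}m_\epsilon=0$. This gives

$$
-\int\tfrac12|w_\epsilon|^2\,m_\epsilon\cdot\nabla\varphi=\int\varphi\,(f\omega)_\epsilon\cdot w_\epsilon+O(\epsilon^{3\alpha-1}).
$$

In the limit,

$$
\operatorname{div}(qm)=\frac f\rho\,m\cdot\omega. \tag{17}
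$$

**3) Restriction to spheres.** For a smooth function $h$ on the unit sphere, put

$$
M_h(r)=r^2\!\int (m\cdot\omega)\,h\,d\omega,\qquad N_h(r)=r\!\int m\cdot\nabla_{S^2}h\,d\omega .
$$

Since $q$ is radial, the equations $\operatorname{div}m=0$ and (17) give

$$
M_h'=N_h,\qquad (qM_h)'=qN_h+\frac f\rho M_h .
$$

Near any radius where $M_h\ne0$, it follows that $q$ is Lipschitz and $q'=f/\rho$.

On each small sphere, $m$ is continuous and nowhere zero, because $|m|^2=\rho k$. By the hairy ball theorem, it is not everywhere tangent to that sphere. So at each small radius some $M_h$ is nonzero, and $q'=f/\rho$ almost everywhere on an interval $(0,r_0)$. With Eq. (15),

$$
\Big(q-\frac{\tau_r}\rho\Big)'=\frac{3\tau_r-k}{r\rho}+\frac{\tau_r\rho'}{\rho^2}.
$$

The function being differentiated is bounded near $r=0$, by Lemma 2. The last term is also bounded, since $|\rho'|\le2\sqrt{\rho k}$. By Eq. (16), the first term on the right is asymptotic to $2Z^2/r$, whose integral diverges at zero. This is a contradiction. ∎

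## 8 Summary and Conclusion

Theorem 1 shows that electron repulsion makes the Reynolds stress of every admissible many-electron state positive definite almost everywhere. Theorem 3 then gives a mass-conserving Euler flow with the scalar pressure and the quantum Coulomb force of [1], and with the exact density and kinetic energy density. It needs no stationarity, no condition on the phase, and no assumption that $\mathcal E$ is conservative. Theorem 4 gives flows in configuration space for every $n$, and Corollary 1 gives continuous trajectories. Theorems 5 and 6 show that the exact result fails for one electron and that its steady flows cannot in general be smooth.

These results represent a given quantum state; they do not replace the Schrödinger equation by a closed evolution law. The fields $\rho$ and $\mathcal E$ come from the wavefunction, and the velocity is not unique. Time-dependent compressible Euler flows with any Hölder exponent below $1/3$ have been constructed [22]. Whether Eqs. (1)–(3) can be solved with that regularity is not settled here.
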